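\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Sextic del Pezzo fibrations]{Sextic del Pezzo fibrations from five explicit degenerations}
\author{Claude}
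\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec.intro}
This paper gives a new proof of the theorems of Kresch and Tschinkel \cite{KT} on models of sextic del Pezzo fibrations over a regular base of any dimension. Over a field, Blunk \cite{blunk}, following \cite{CTKM}, classified these surfaces by a quadratic and a cubic \'etale algebra, each carrying a Brauer class. Families with Du Val fibers are treated in \cite{AHTV} and \cite{kuznetsov}. Fukuoka \cite{fukuoka} determined the singular fibers, normal or not, of smooth complex Mori fibrations over curves.

Kresch and Tschinkel let the two algebras ramify along a regular divisor. They show that the bundles defined below correspond to smooth families over a root stack \cite[Thm.\ 8]{KT}, and that Blunk's data classify them up to isomorphism of generic fibers \cite[Thm.\ 9]{KT}. We prove both statements in their original generality, which includes mixed characteristic and imperfect residue fields.

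Throughout, $S$ is a quasi-compact separated regular scheme on which $6$ is invertible, and $D_1,\dots,D_5$ are disjoint regular divisors with union $D$. To Types I, II, III, IV, V we attach the integers $n=2,2,2,3,6$. Let $\cS$ be obtained from $S$ by taking the $n$th root stack along each $D_i$. If $S=\Spec R$ and $D=D_i$ has equation $f$, then
\[ \cS=[\Spec R'/\mu_n],\qquad R'=R[t]/(t^n-f). \]

\begin{defi}
\label{def.fibers}
Over an algebraically closed field, the degenerate fibers of \cite{KT} are as follows.
\begin{itemize}
\item (Type I) A union $F_1\cup\dots\cup F_4$. Each $F_i$ arises from $\PP^2$ by blowing up three points of a line and contracting that line. Its three exceptional curves are glued to exceptional curves of the three other components.
\item (Type II) A quadric cone, blown up in two general points.
\item (Type III) The surface $\F_2$, with its negative section folded two-to-one onto $\PP^1$.
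\item (Type IV) A surface $\sum_{i\in\Z/3}(F_i+2G_i)$. Here $F_i$ arises from $\F_2$ by blowing up two general points of a fiber and contracting that fiber. It has exceptional curves $\ell_i,\ell_i'$ and negative section $\lambda_i$. Each $G_i$ is a smooth quadric with two lines $m_i,m'_i$ and a smooth conic $\kappa_i$ through one point. The identifications are $\lambda_i=\kappa_i$, $\ell_i=m_{i+1}$, $\ell'_i=m'_{i+2}$.
\item (Type V) The surface $\F_4$, with its negative section identified with a fiber.
\end{itemize}
\end{defi}

We understand the gluings to be transversal, in the following sense. In Type V the identification fixes the common point of the two curves. In Types I and IV all components pass through one point $P$, the singular point of each $F_i$. Two components intersect, as schemes, in the glued curve, or in $P$ if there is none. Away from $P$ the fiber is \'etale locally $\alpha^i\beta^j=0$ in $\A^3$, where $i,j$ are the multiplicities.

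\begin{defi}
\label{def.basic}
A \emph{smooth DP6 bundle} is a smooth projective family of del Pezzo surfaces of degree $6$. A \emph{basic bundle} is a flat projective $X\to S$ which is a smooth DP6 bundle over $S\setminus D$, has geometric fibers of Type $i$ over $D_i$, and satisfies the following conditions. The points $P$ form a section $Z$ over $D_1\cup D_4$, and $X\setminus Z$ is regular. The normal cone of $Z$ is, \'etale locally, the product of $Z$ with the cone over the Veronese surface (over $D_1$) or over the scroll $S_{2,2}$ (over $D_4$).
\end{defi}

In \cite{KT} a smooth family over $\cS$ is turned into a basic bundle by a chain of blow-ups, flops and contractions, followed by descent along $\cS\to S$. Type IV also needs a pinching and an extension of the contraction theorem of \cite{KTsurf}, and Type V needs two descents. The chains must then be reversed, for which \cite{KT} refers to the pattern of \cite{KTsurf}. We replace this by three observations.
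\begin{itemize}
\item Each type has one standard model over the affine line, which can be written down directly. Its components are intrinsic monomial valuations, so the standard models glue.
\item A basic bundle is recognized as standard from the leading forms of its seven anticanonical sections. Rescaling these sections by powers of $t$ recovers the smooth family in one step.
\item Two exact sequences of tori produce the smooth family from Brauer classes over all of $\cS$ at once. This needs neither a reduction to semi-local rings nor a case analysis of Picard groups.
\end{itemize}

The use of root stacks and the extension in codimension $2$ follow \cite{KT}, and our forms $\Phi$ in Types I and IV are the branch divisors of surfaces contracted there. No result of that paper is assumed. The valuations are those of Ito and Reid \cite{itoreid}; for their relation to N\'eron models, compare \cite{edixhoven}, \cite{hartmann}. Realizing sextic fibrations as linear sections of degenerations of $(\PP^1)^3$ and $(\PP^2)^2$ is the theme of \cite{fukuoka}. Changing models by weighted rescaling appears in \cite{kollar}, and uniqueness by way of an ample class in \cite{MM}. The sequences of tori are variants of those in \cite{CTKM}, \cite{blunk}; see also \cite{DS}.

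Section \ref{sec.smooth} treats smooth families. In Section \ref{sec.models} we write down the standard models, and in Section \ref{sec.normal} we show that locally there are no others. Section \ref{sec.construction} contains the construction and the main results, Theorems \ref{thm.equiv} and \ref{thm.blunk}.

\section{Smooth families}
\label{sec.smooth}
Over a separably closed field there is one sextic del Pezzo surface. It is toric, with a hexagon of exceptional curves. Its automorphism group is $T\rtimes W$, where the factors of $W=\mathfrak S_2\times\mathfrak S_3$ permute the two contractions to $\PP^2$ and the three conic bundles \cite[\S2]{blunk}. Since $H^1$ of the tangent sheaf vanishes, smooth DP6 bundles correspond to \'etale torsors under $T\rtimes W$.

An action of $\mu_n$ has \emph{Type} I, \dots, V if a generator maps to an element $w\in W$ whose components have orders
\[ (2,1),\quad (1,2),\quad (2,2),\quad (1,3),\quad (2,3), \]
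respectively. Each condition specifies a conjugacy class of $W$. Over an algebraically closed field, the generator $xw$, with $x\in T$, is conjugate to $w$, because $x\in(1-w)T$. Indeed, $1-w$ is an isogeny in Types I, IV, V. In Types II and III, $w$ exchanges the factors of $T\cong\G_m^2$, and $(xw)^2=1$ gives $x=(c,c^{-1})$. Thus the type determines the action, and these are the toric actions of \cite{KT}.

\begin{prop}
\label{prop.rigid}
Let $R$ be strictly henselian with $6$ invertible, and let $f$ lie in the maximal ideal. Given two $\mu_n$-equivariant smooth DP6 bundles over $R'$ of the same type, their closed fibers are equivariantly isomorphic, and every such isomorphism lifts equivariantly.
\end{prop}

\begin{proof}
The scheme of isomorphisms is smooth over $R'$ and carries an action of $\mu_n$. The fixed locus in its closed fiber is smooth and nonempty, so it has a rational point. At any such point, choose two eigenfunctions that are local parameters on the closed fiber. Near the point their zero scheme is invariant and \'etale over $R'$. It has a unique section through the point, and this section is equivariant.
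\end{proof}

\begin{prop}
\label{prop.purity}
Smooth DP6 bundles and their isomorphisms extend uniquely across closed substacks of $\cS$ of codimension at least $2$.
\end{prop}

\begin{proof}
Isomorphisms extend because $T\rtimes W$ is affine. Existence may therefore be checked on a strictly henselian regular local scheme. There the given open subset is simply connected, by purity of the branch locus, and has trivial Picard group. Every $T\rtimes W$-torsor on it is trivial.
\end{proof}

Let $K$ be the product of the function fields of the components of $S$, and let $L$, $M$ be \'etale $K$-algebras of degrees $2$, $3$. A surface over $K$, or a bundle with this generic fiber, is \emph{rigidified} if its schemes of contractions to $\PP^2$ and of conic bundles are identified with $\Spec L$ and $\Spec M$. The targets of these maps are a Brauer--Severi surface over $L$ and a conic over $M$. Their classes $\eta\in\Br(L)[3]$ and $\zeta\in\Br(M)[2]$ are the \emph{Blunk classes}. We write $\Br$ for $H^2(-,\G_m)$. We call a pair $(\eta,\zeta)$ \emph{admissible} if both classes vanish under restriction to $L\otimes_KM$ and under corestriction to $K$.

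\begin{prop}
\label{prop.blunk}
The Blunk classes are admissible and determine a rigidified surface over $K$ up to isomorphism. If $L$ and $M$ extend to finite \'etale covers $\cS_L$, $\cS_M$ of $\cS$, then every admissible pair in $\Br(\cS_L)[3]\times\Br(\cS_M)[2]$ comes from a rigidified smooth DP6 bundle over $\cS$.
\end{prop}

\begin{proof}
The covers define a $W$-torsor, hence a twisted toric bundle, whose torus we again call $T$. Rigidified smooth bundles are its twists by $T$-torsors. The geometric Picard group of a fiber is generated by the classes $h_1,h_2$ of the two contractions and $c_1,c_2,c_3$ of the conic bundles, with the single relation $h_1+h_2=c_1+c_2+c_3$. The exceptional curves have classes $h_i-c_j$. Let $T_{\mathrm{NS}}$ be the dual torus, and let $T_L,T_M,T_{LM}$ be the Weil restrictions of $\G_m$ from $\cS_L$, $\cS_M$ and $\cS_{LM}=\cS_L\times_{\cS}\cS_M$. We obtain exact sequences
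\begin{gather*}
1\to T_{\mathrm{NS}}\to T_L\times T_M\to\G_m\to1,\\
1\to T_{\mathrm{NS}}\to T_{LM}\to T\to1.
\end{gather*}
The map to $\G_m$ is the quotient of the two norms, and the map to $T_{LM}$ is $(x,y)\mapsto x/y$. The Cox torus $T_{LM}$ acts linearly on the sections of $h_i$ and of $c_j$, with $T_{\mathrm{NS}}$ acting by the corresponding characters. Hence the composite
\[ H^1(\cS,T)\to H^2(\cS,T_{\mathrm{NS}})\to\Br(\cS_L)\times\Br(\cS_M) \]
gives the Blunk classes.

Over $K$ both arrows are injective, by Hilbert's Theorem 90. For a pair in the image, the two corestrictions agree and so do the two restrictions. They vanish because $3\eta=0=2\zeta$. This recovers the first assertion, which is due to Blunk.

The Brauer group of a regular noetherian Deligne--Mumford stack injects into that of any dense open substack \cite[Prop.\ 2.5(iv)]{AM}. So for an admissible pair the corestrictions vanish on $\cS$, and the pair lifts to $H^2(\cS,T_{\mathrm{NS}})$. The restrictions vanish on $\cS_{LM}$, so it lifts further to $H^1(\cS,T)$.
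\end{proof}

\section{Basic degenerations}
\label{sec.models}
We first specify the divisors that are to form the degenerate fiber. Let $\cX$ be a $\mu_n$-equivariant smooth DP6 bundle over $R'$, of one of the five types, with $R$ and $R/f$ regular. Let $\Theta$ be a component of the fixed locus over $t=0$ that is not contained in the hexagon. At its generic point choose a regular system of parameters consisting of eigenfunctions. Let $e=1$, or in Type IV let $e\in\{1,2\}$. Give a parameter that transforms like $t^j$ the weight in $\{1,\dots,n-1\}$ congruent to $ej$ modulo $n$. We denote the resulting monomial valuation by $\ord_{\Theta,e}$.

This valuation does not depend on the parameters. Indeed, its value on any eigenfunction transforming like $t^j$ is congruent to $ej$. On a second system of parameters it therefore takes at least the prescribed values, so it is bounded below by the second valuation. By symmetry the two are equal. We call the $\ord_{\Theta,e}$ the \emph{distinguished valuations} of $\cX$.

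Put $\Lambda=\Z[\frac16,\sqrt{-3}]$. Table \ref{tab} gives, for each type, an affine scheme $U$ with graded coordinate ring, a form $\Phi$ of weight $n$, and a space of forms of rank seven. From the listed forms we choose a basis $x_0,\dots,x_6$, of weights
\begin{equation}
\label{eq.weights}
0=w_0\le w_1\le\dots\le w_6\le n.
\end{equation}
In Types II, III, V we take $x_0=1$, and $x_1,x_2,x_3$ are the coordinates of $U=\A^3$. We use the substitution
\begin{equation}
\label{eq.subst}
f=t^n,\qquad \xi_j=t^{-w_j}x_j.
\end{equation}

\begin{table}[ht]
\small
\[
\begin{array}{c|c|c|l}
&\Lambda[U]&\Phi&\text{forms (weight)}\\ \hline
\mathrm{I}&\bigoplus_d\Lambda[l]_{2d}&l_1l_2l_3l_4&l_i\ (0);\quad c_i=\Phi/l_i\ (1)\\ \hline
\mathrm{II}&\Lambda[p,q,r]&r^2-pq&1\ (0);\quad p,q,r\ (1);\quad pr,qr,r^2\ (2)\\ \hline
\mathrm{III}&\Lambda[z,q,r]&r^2-zq^2&1,z\ (0);\quad q,r,zq,zr,z^2q\ (1)\\ \hline
&&&A_i=a_i\ (0)\\
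\mathrm{IV}&\bigoplus_d\Lambda[a]_d\otimes\Lambda[b]_{2d}&a_0a_1a_2(b_0b_1b_2)^2&C_i=a_{i+1}a_{i+2}b_{i+1}b_{i+2}\ (1)\\
&&&B_i=a_0a_1a_2b_0b_1b_2b_i\ (2)\\ \hline
\mathrm{V}&\Lambda[x_1,x_2,x_3]&x_3^2-x_2x_4&x_j\ (j),\ \text{where for }j=2,3,4\\
&&&x_{j+2}=x_1x_{j+1}+x_2x_j
\end{array}
\]
\caption{The standard data. We impose $l_1+\dots+l_4=0$ and $a_0+a_1+a_2=0=b_0+b_1+b_2$.}
\label{tab}
\end{table}

\begin{prop}
\label{prop.models}
In each type there is a flat projective $Y\to\Spec\Lambda[f]$ with an action of $\G_m$, containing $U$ as a dense open subset on which $f=\Phi$, with the following properties.
\begin{itemize}
\item[(i)] The fiber $\Sigma$ over $f=1$ is a smooth DP6 bundle over $\Lambda$, anticanonically embedded by the $x_j$, on which $\mu_n$ acts with the given type.
\item[(ii)] If $R$ is a regular $\Lambda$-algebra and $f\in R$ defines a regular divisor, then $Y_R$ is a basic bundle of the given type.
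\item[(iii)] Under \eqref{eq.subst}, the components of $Y_R$ over $f=0$ correspond to the distinguished valuations of $\Sigma_{R'}$.
\item[(iv)] In Types II, III, V the $x_j$ embed $Y$, and on every fiber they form a basis of the anticanonical sections.
\end{itemize}
\end{prop}

\begin{proof}
By the $\G_m$-action, \eqref{eq.subst} identifies $Y$ with the constant family $\Sigma$ over $t\neq0$. Two remarks apply to all types.

First, let $y$ be a point over $f=0$ at which $Y$ is smooth over $\Lambda$ and $f\in\fm_y^2$. Then $Y_R$ is regular above $y$. Indeed, it is cut out in the smooth $R$-scheme $Y\otimes_\Lambda R$ by the difference of the two functions called $f$, and the one from $R$ is not in the square of the maximal ideal.

Second, in Types I and IV the equation $\Phi=f$ in $U\otimes_\Lambda R$ has leading term $f$ along the vertex. So the normal cone there is $U\otimes_\Lambda R/f$, as Definition \ref{def.basic} requires.

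\medskip
\emph{Type I.} Give $l_i,c_i$ degree $1$ and a further variable $s$ degree $2$. Define $Y$ in weighted projective space by
\[ \textstyle\sum l_i=0,\qquad l_ic_i=fs,\qquad c_ic_j=fl_kl_m,\qquad sc_i=l_jl_kl_m, \]
where $\{i,j,k,m\}=\{1,2,3,4\}$. The chart $s\ne0$ is $U$. The chart $c_4=1$ is
\[ l_1+l_2+l_3+fl_1l_2l_3=0, \]
which is smooth over $\Lambda[f]$, and the other $c_i$ are symmetric. Up to symmetry, the only remaining point has $l_1=1$, $l_2=-1$ and all other coordinates zero. Near it, $Y$ is given by
\[ l_2(1+l_2)+s(c_3+c_4)=0,\qquad f=c_3c_4/l_2, \]
with \'etale coordinates $s,c_3,c_4$. The special fiber has four components. The component $F_4$, on which $l_4=c_1=c_2=c_3=0$, is the surface $sc_4=l_1l_2l_3$ in $\PP(1,1,1,2)$. Projection from its singular point exhibits it as $\PP^2$, blown up at the three points $c_4=l_1l_2l_3=0$, with the line $c_4=0$ contracted. This gives (ii).

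For $f=1$, eliminating $s$ leaves the Segre equations of $(\PP^1)^3$ and the hyperplane section $\prod_{j\le3}(1+l_j)/(1-l_j)=1$, written in the chart $c_4=1$. This is the toric sextic surface, and $\mu_2$ acts by inversion. At the fixed point with $c_4=1$, the parameters $t,tl_1,tl_2$ have values $1,1,1$ along $F_4$, on which $l_1,l_2$ are algebraically independent. This gives (i) and (iii).

\medskip
\emph{Types II and III.} Let $Q\subset\PP^3$ be the quadric $r^2-pq=fy^2$. Let $Y\subset\PP^1\times Q$ be its blow-up
\[ z_0r=z_1y\quad\text{(Type II)},\qquad z_0p=z_1q\quad\text{(Type III)}. \]
The chart $y=z_0=1$ is $U$, and the $x_j$ are the Segre coordinates. Adjunction and the restriction sequence from $\PP^1\times Q$ give (iv). The scheme $Y_R$ is regular, since $Q_R$ and the center are. In Type II the special fiber is as required. In Type III put $p=z_1u$, $q=z_0u$. The special fiber becomes $r^2=z_0z_1u^2$ in a $\PP^2$-bundle with coordinates $(u:r:y)$. Its normalization is $\F_2$, via $z_i=\alpha_i^2$, $r=\alpha_0\alpha_1u$, and it is obtained from $\F_2$ by folding the negative section $u=0$.

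The surface $\Sigma$ is a smooth quadric blown up at two points not on a ruling. The involution changes the sign of $y$ and exchanges the two rulings. It fixes the two points in Type II and exchanges them in Type III, which gives (i). The only $\Theta$ is the proper transform of the conic $y=0$. Along the special fiber the parameters $t,ty/r$ have values $1,1$, and $y/r,p/r$ are independent. This gives (iii).

\medskip
\emph{Type IV.} Let $\cA_m\subset\Lambda[U]$ be spanned by the monomials $a^pb^q$, $|q|=2|p|$, with
\[ p_i\ge0,\qquad q_j\ge0,\qquad r_{ij}:=m+p_i+q_j-|p|\ge0\quad(i\ne j). \]
We have $r_{01}+r_{12}+r_{20}=r_{10}+r_{21}+r_{02}=3m$, and the $r_{ij}$ determine a monomial up to a power of $f=\Phi$. In particular $\cA_0=\Lambda[f]$. We put $Y=\Proj\bigoplus_m\cA_m$.

For $f=1$, the $r_{ij}$ are the exponents of monomials on $\PP^2\times\PP^2$. Explicitly, $(A_0A_1A_2)^m\cA_m$ is then spanned by the monomials of degree $3m$ in the entries of the rank one matrix
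\[ \begin{pmatrix}C_0&B_2&A_1\\A_2&C_1&B_0\\B_1&A_0&C_2\end{pmatrix}. \]
So $\Sigma$ is the section $\sum A_i=\sum B_i=0$ of $\PP^2\times\PP^2$. A discrete Fourier transform turns these equations into $y_0z_0=y_1z_1=y_2z_2$, with $\mu_3$ permuting the indices cyclically. This gives (i).

For a monomial $\sigma\in\cA_m$, the coordinate ring of the chart $\sigma\ne0$ is spanned by the Laurent monomials that satisfy, with $m=0$, those inequalities which are equalities for $\sigma$. The chart of $1\in\cA_1$ is $U$. Put
\[ u_k=\frac1{a_kb_1b_2},\qquad v_k=\frac1{a_1a_2b_0b_1b_2b_k},\qquad \alpha=a_0b_2^2,\qquad\gamma=\frac1{a_1b_2^2}, \]
for $k=1,2$. We use three more charts. In each row the monomials are dual to the listed linear forms, so together with the units they generate the coordinate ring.
\[
\small
\begin{array}{c|c|c|c|c}
&\sigma,\ m&\text{equalities}&\text{monomials}&\text{units}\\ \hline
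W_0&a_1^3a_2^3b_0^2b_1^5b_2^5,\ 1&p_0,r_{20},r_{10},r_{02},r_{01}&f,u_1,u_2,v_1,v_2&\\
U_{00}&a_1a_2b_1^2b_2^2,\ 1&p_0,q_0,r_{20},r_{10}&fv_1v_2,v_1^{-1},u_1,u_2&b_1/b_2\\
U_{01}&a_1a_2b_0^2b_2^2,\ 2&p_0,q_1,r_{01}&\alpha,u_1^{-1},\gamma&a_2/a_1,\ b_0/b_2
\end{array}
\]
The relations $\sum a_i=\sum b_i=0$ now read as follows.
\begin{itemize}
\item $W_0$ is given by $u_1+u_2+fv_1v_2=0=v_1+v_2+u_1u_2$. It is smooth over $\Lambda[f]$, and for $f=1$ it is the chart $C_0\neq0$ of $\Sigma$.
\item $U_{00}$ is the open subset of $\A^3$, with coordinates $u_1,u_2,v_1^{-1}$, on which $b_1/b_2=-1-u_1u_2/v_1$ is invertible. Here $f$ is a unit times $(u_1+u_2)v_1^{-2}$.
\item $U_{01}$ is the open subset of $\A^3$, with coordinates $\alpha,u_1^{-1},\gamma$, on which $a_2/a_1=-1-\alpha\gamma$ and $b_0/b_2=-1-\gamma/u_1$ are invertible. Here $f$ is a unit times $\alpha u_1^{-2}$.
\end{itemize}

Permuting indices gives charts $W_i$ and $U_{ij}$. To see that these and $U$ cover $Y$, take a valuation of the function field that is nonnegative on $\Lambda[f]$. Two of the $a$'s have equal value, and the third, $a_i$, exceeds it by some $\epsilon\ge0$. Define $b_j$ and $\delta\ge0$ in the same way, and let $-\tau$ be the least value of a monomial $a_kb_l^2$. If $\tau\le0$, the center lies in $U$. If $\tau>0$, evaluating the generators places it as follows:
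\begin{itemize}
\item for $i=j$, in $W_i$ or $U_{ii}$, according as $\delta\le2\tau$ or $\delta\ge2\tau$;
\item for $i\ne j$ and $\epsilon\ge\tau$, in $W_i$ or $U_{ij}$, according as $\delta\le\tau$ or $\delta\ge\tau$;
\item for $i\ne j$ and $\epsilon\le\tau$, in $W_j$ or $U_{jj}$, according as $\delta+\epsilon\le2\tau$ or $\delta+\epsilon\ge2\tau$.
\end{itemize}

The charts show that the special fiber is $\sum(F_i+2G_i)$, where $F_i$ and $G_i$ are the closures of $a_i=0$ and $b_i=0$. They also show that the components are normal and glued transversally. The map $(u_1^{-1},u_2^{-1})\colon G_0\to\PP^1\times\PP^1$ is an open immersion on each of $U,U_{00},U_{10},U_{20}$, hence an isomorphism. The components $F_1,F_2,F_0$ cut out the two rulings through the origin and the conic $u_1+u_2=0$.

The part of $F_0$ in $W_0\cup U_{00}$ is $\A^1\times\PP^1$, with coordinates $u_1,v_1$. Complete it to $\F_2$ by adding a fiber, near which the coordinates are $u_1^{-1}$ and $v_1/u_1^2=-b_2/b_0$. The negative section is $v_1=\infty$, which is $F_0\cap G_0$. The rest of $F_0$ consists of the curves $F_0\cap G_k$, $k=1,2$. Along $F_0\cap G_k$ the functions $u_1^{-1}$ and $b_k/b_0$ vanish simply, with nonconstant ratio. So this is the exceptional curve of the blow-up of their common zero. Thus $F_0$ and the surface of Definition \ref{def.fibers} are normal projective surfaces that are isomorphic in codimension $1$, hence isomorphic. This gives (ii).

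At the fixed point with $C_0\neq0$ we take the parameters $t,tu_1,t^2v_1$. Along $F_0$ they have values $1,1,2$, and $u_1,v_1$ are independent. Along $G_0$ they have values $2,2,1$, and the monomials $u_1$ and $fv_1^2$ restrict to the independent functions $u_1$ and $u_1+u_2$. This gives (iii).

\medskip
\emph{Type V.} Let $Y$ be the closure of $U$ in $\PP^6\times\A^1$. On $Y$ we have
\[ x_0x_{j+2}=x_1x_{j+1}+x_2x_j\qquad(j=2,3,4), \]
and this recursion gives
\begin{align*}
x_3^2-x_2x_4&=fx_0^2,& x_3x_5-x_2x_6&=f(x_1^2+x_0x_2),\\
x_3x_4-x_2x_5&=fx_0x_1,& x_3x_6-x_4x_5&=fx_1x_2,\\
x_3x_5-x_4^2&=fx_0x_2,& x_5^2-x_4x_6&=fx_2^2.
\end{align*}
The chart $x_0\ne0$ is $U$. Along $f=0$ in the chart $x_6=1$, the equations can be solved for $x_4,x_3,x_2,x_0$. There $Y$ is smooth over $\Lambda[f]$, and the special fiber is the plane with coordinates $x_1,x_5$. The only other point over $f=0$ is the coordinate point $x_1=1$, at which we can solve for $x_3,x_4,x_5,f$. So $Y$ is smooth over $\Lambda$ along $f=0$, and hence everywhere, by properness and the $\G_m$-action. In particular $\Sigma$ is smooth. The special fiber is singular exactly along the line $x_2=\dots=x_6=0$, and $f$ lies in the square of its ideal.

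Let $Y_0$ be a geometric fiber over $f=0$. Take coordinates $\tau$ on the base and $\sigma$ on the fibers of $\F_4$, so that the negative section $\lambda$ is $\sigma=0$. Let $\phi$ be the fiber $\tau=0$. The sections
\[ (1:\tau-\sigma:\tau\sigma:\tau^2\sigma:\tau^3\sigma:\tau^4\sigma:\tau^5\sigma) \]
form a basis of those sections of $\lambda+5\phi$ that respect the gluing $(\tau,0)\sim(0,-\tau)$. They define a finite map from the glued surface to $Y_0$, which is an isomorphism over $x_0\ne0$ and over $x_6\ne0$. Since $Y_0$ is Cohen--Macaulay, it is an isomorphism. This gives (ii).

The pullback of $\omega_{Y_0}^{-1}$ is $-K_{\F_4}-\lambda-\phi=\lambda+5\phi$, of degree $6$. As $\lambda\cup\phi$ is connected, it follows that $\omega_{Y_0}^{-1}=\cO(1)$. The nearby fibers, and so $\Sigma$, are therefore sextic del Pezzo surfaces. On them the $x_j$ are linearly independent, and $\omega(1)$ is trivial by the Hodge index theorem. This gives (iv).

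By the equations, $\mu_6$ has exactly one fixed point on $\Sigma$, the coordinate point $x_6=1$. An automorphism preserving an edge or a vertex of the hexagon also preserves the opposite one, so it has at least two fixed points. One that rotates the hexagon with order $2$ or $3$ has four or three. Hence the action has Type V. At the fixed point the parameters $t,tx_5,t^5x_1$ have values $1,1,5$ along the special fiber, on which $x_5,x_1$ are independent. This gives (i) and (iii).
\end{proof}

\section{Normal forms}
\label{sec.normal}
In this section $X\to S$ is an arbitrary basic bundle. Call a map $\Spec R\to S$ \emph{transversal} if $R$ is a discrete valuation ring in which a local equation $f$ of $D$ is a uniformizer. Every point of $D$ is the image of the closed point under such a map, with $R$ complete and with algebraically closed residue field. To obtain one, divide the local ring by the other members of a regular system of parameters containing $f$, and enlarge the residue field \cite[$0_{\mathrm{III}}$.10.3.1]{EGA}. Over $D_1$ and $D_4$ we write $F$ and $G$ for the sums of the components of multiplicity $1$ and $2$.

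\begin{prop}
\label{prop.basechange}
A transversal pullback of $X$ is basic. The divisors $F$ and $G$ and the blow-up of $Z$ commute with this pullback.
\end{prop}

\begin{proof}
The normal cone of $Z$ is flat over $D$, and $R$ is Tor-independent of $\cO_D$. So the powers of the ideal of $Z$ commute with pullback.

Let $J\subset X_D$ be the non-smooth locus over $D$, with its Jacobian scheme structure. At a general point of a component of a geometric fiber of $J$, the fiber of $X$ is defined by a nondegenerate quadratic form in one, two or three coordinates. There the fiber of $J$ is smooth, and the equation lies in the square of its ideal. Both properties descend to the residue field, so $X_D$ is non-regular along the generic fibers of $J\to D$. All geometric fibers of $J$ over $D_i$ are generically reduced, of the same pure dimension, with the same number of components. Each component of the geometric generic fiber specializes to a nonzero cycle, so these specializations exhaust the components of every other fiber. Hence $X_D$ is non-regular along all of $J$. In Type IV the support of $J$ is $G$, and the assertion on $F$ and $G$ follows as well.

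At $x\in J\setminus Z$ the geometric fiber has embedding dimension $3$, so $X$ is locally a regular hypersurface in a smooth $S$-scheme $A$. We have just seen that $f\in\fm_{X,x}^2$. Since $f\notin\fm_{A,x}^2$, the equation of $X$ can be written as $f-\Psi$ with $\Psi\in\fm_{A,x}^2$. An equation of this form defines a regular scheme after any transversal pullback.
\end{proof}

\begin{prop}
\label{prop.ample}
The scheme $X$ is normal, and $-6K_{X/S}-2F|_{D_4}$ is Cartier and relatively ample. Consequently, a birational $S$-map between basic bundles that is an isomorphism in codimension $1$ is an isomorphism.
\end{prop}

\begin{proof}
Normality along $Z$ follows from that of the normal cone. In Types II, III, V the fibers are those of $Y$, and Proposition \ref{prop.models}(iv) applies. For Types I and IV, let $\wt X$ be the blow-up of $Z$, which is regular, and let $E$ be the exceptional divisor. Put $N=-K_{\wt X/S}$ and
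\[ H=2N+E\quad\text{(Type I)},\qquad H=3N-\wt F\quad\text{(Type IV)}, \]
where a tilde denotes proper transform. We compute after a transversal pullback with algebraically closed residue field $k$. Then $(E,\cO_E(-E))$ is $(\PP^2,\cO(2))$ or $(\PP^1\times\PP^1,\cO(1,2))$.

Each $\wt F_i$ or $\wt G_i$ meets $E$ in its projectivized tangent cone at $P$, a smooth conic or a line, respectively. These curves are distinct, since no two components have the same tangent space. In Type I we get four lines of $\PP^2$. No three are concurrent, because the exceptional curves of $\wt F_i$ are disjoint. In Type IV we get three curves of class $(1,0)$ and three of class $(0,1)$. Restricting $\operatorname{div}f$ to $E$ now gives
\begin{equation}
\label{eq.div}
\operatorname{div}f=2E+\wt F,\qquad\text{respectively}\qquad\operatorname{div}f=3E+\wt F+2\wt G.
\end{equation}
Moreover we can identify $\gr\cO_{X,P}$ with $k[U]$ so that $f$ has leading form $\Phi$.

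Adjunction and \eqref{eq.div} give the following restrictions. Here $h$ is the hyperplane class of the plane or quadric, and $\phi$ is the fiber class of $\F_2$. On $\wt F_i$, the divisor $E$ cuts out the proper transform of the line or fiber that is contracted to $P$.
\[
\begin{array}{c|cc|ccc}
&\multicolumn{2}{c|}{\text{Type I}}&\multicolumn{3}{c}{\text{Type IV}}\\
&E&\wt F_i&E&\wt F_i&\wt G_i\\ \hline
N&\cO(1)&h&\cO(1,0)&\phi&h-E\\
H&0&-K_{\wt F_i}&0&5\phi+2\lambda_i+E&h
\end{array}
\]
For example, on $\wt G_i$ we have $\wt F=2h-3E$, hence $\wt G=-h$ and $N=(2h-E)-h$. On each $\wt F_i$ and $\wt G_i$, the class $H$ has positive square and is positive on every curve not in $E$.

Return to the base $S$. The bundle $\cO(H)$ is trivial on the fibers of $E\to Z$, and on these fibers $H^1(\cO_E(-dE))=0$ for $d\ge1$. By Serre vanishing and descending induction on $d$, a trivialization on $E$ extends, locally over $X$, to a neighborhood of $E$. So $H$ is the pullback of a Cartier divisor on $X$, namely $-2K_{X/S}$ or $-3K_{X/S}-F$. It is ample on every fiber by the table and Nakai's criterion. For the last assertion, both bundles are $\Proj$ of the same section algebra.
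\end{proof}

Now let $X$ be basic over a discrete valuation ring $R$, with uniformizer $f$, fraction field $K$ and residue field $k$. We define an intrinsic valuation $\nu$ of its function field.

In Types I and IV, let $\nu$ be the order along $E$. In the other types, let $\Gamma$ be the reduced non-smooth locus of the special fiber. It is geometrically reduced, since $J$ is generically smooth. In Types II and III, let $\nu$ be the order along $\Gamma$, which is a point or a line.

In Type V the quadratic part of the equation transversal to $\Gamma$ is geometrically $x_3^2-x_1x_2x_3$, and it is nondegenerate at infinity. Its discriminant has a single zero $P$, of order $2$, and the tangent cone of the fiber at $P$ is a double plane. As $2$ is invertible, the point and the plane are defined over $k$. Choose parameters $x_1,x_2,x_3$ of $X$ at $P$ such that $\Gamma$ is $x_2=x_3=0$ and the plane is $x_3=0$. Let $\nu$ be monomial with weights $1,2,3$. Any other such parameters have values at least $1,2,3$, so by symmetry $\nu$ does not depend on the choice.

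Let $V=H^0(X,\omega^{-1})$, or $V=H^0(\wt X,N)$ in Types I and IV. It is free of rank $7$. We evaluate $\nu$ on $V_K$ using a generator of the line bundle at the center of $\nu$, and put
\[ V^\sharp=\bigoplus_{j=0}^{n-1}t^j\,\{x\in V_K:\nu(x)\ge-j\}. \]
This commutes with extensions of $R$ in which $f$ remains a uniformizer. The next proof shows that it is a lattice over $R'$. Let $X^\sharp$ be the closure of the generic fiber in $\PP(V^\sharp)$. It carries an action of $\mu_n$ and is functorial in isomorphisms of $X$.

\begin{prop}
\label{prop.normal}
If $R$ is complete and $k$ is algebraically closed, then $X\cong Y_R$, and $Y_R^\sharp=\Sigma_{R'}$.
\end{prop}

\begin{proof}
\emph{Step 1.} We find $x_0,\dots,x_6\in V$ whose leading forms for $\nu$ are those of Table \ref{tab}, with $f$ having leading form $\Phi$.

In Types II, III, V, identify the special fiber with that of $Y$. The injection of $V/fV$ into its anticanonical sections is bijective, since both spaces have dimension $7$. Lift the $x_j$ to a basis of $V$, and trivialize by $x_0$ near the origin of $U$. There $x_1,x_2,x_3$ are regular parameters of $X$, in which $\nu$ is monomial with weights $w_1,w_2,w_3$. The function $\Phi(x_1,x_2,x_3)$ has multiplicity $2$ and is divisible by $f\in\fm^2$, so it is a unit times $f$.

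This unit is constant on the center of $\nu$. Only Type III needs an argument. There $r^2-pq$ defines a nowhere vanishing section of the symmetric square of the conormal bundle of $\Gamma$, which is the same in $X$ as in the fiber. The section defined by $f$ is proportional to it, and $\Gamma$ is complete. After rescaling the $x_j$ according to their weights, we may assume that the constant is $1$.

Each $x_j$ differs from its expression in Table \ref{tab} by a multiple of $f$. This does not affect the leading form if $w_j<n$. If $w_j=n$, the center of $\nu$ is a point, and we correct $x_j$ by a multiple of $fx_0$.

In Types I and IV we filter $V/fV$ by imposing the components of \eqref{eq.div} in turn. Each graded piece injects into the sections on the divisor being imposed. In Type I we impose $E,\wt F,E$. The spaces of sections are
\[ H^0(E,\cO(1)),\qquad\bigoplus_iH^0(\wt F_i,h-E),\qquad H^0(E,\cO(-1)), \]
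of dimensions $3,4,0$. The sum is $7$, so all these sections lift. The first piece gives the $l_i$. The second gives sections $c_i$ that vanish on the $\wt F_j$, $j\ne i$, and whose restriction to $\wt F_i$ vanishes simply along $E$. The leading form of $c_i$ is thus a nonzero cubic divisible by $\Phi/l_i$, as required.

In Type IV we obtain
\[
\begin{array}{c|cccccc}
\text{impose}&E&\wt G&E&\wt F&E&\wt G\\ \hline
\text{class}&(1,0)&h-2E&(2,-1)&\phi-2E-\wt G&(0,1)&-E\\
\text{dimension}&2&3&0&0&2&0
\end{array}
\]
where the fourth class has degree $-1$ on $\phi$. Again the sum is $7$, so all these sections lift. The first piece gives the $A_i$. The second gives sections $C_i$ of $N-E$ that vanish on $\wt G_{i+1},\wt G_{i+2}$ and cut out $m_i+m'_i$ on $\wt G_i$. These two curves meet $E$ where $a_{i+1}a_{i+2}=0$, so the leading form is a nonzero constant times $a_{i+1}a_{i+2}b_{i+1}b_{i+2}$. The fifth piece gives sections $B_i$ that vanish on $2E+\wt F+\wt G$, with the required leading forms.

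\smallskip
\emph{Step 2.} We correct the $x_j$ so that they satisfy the equations of $Y$. Extend $\nu$ by $\nu(t)=1$, which adjoins an $n$th root of $\Phi$ to the graded ring. By Step 1, the ratios of the $\xi_j=t^{-w_j}x_j$ have value $0$, and their residues are the coordinates of the generic point of $\Sigma_k\subset\PP^6$. In particular the $\xi_j$ form a basis of $V^\sharp$, and the special fiber of $X^\sharp$ contains $\Sigma_k$. The two have the same Hilbert polynomial, so they are equal. Thus $X^\sharp$ is smooth.

By Proposition \ref{prop.rigid} there is an equivariant isomorphism $X^\sharp\cong\Sigma_{R'}$ that reduces to the identity. Both sides are anticanonically embedded, so it is given by a matrix congruent to the identity modulo $t$. Once its first entry is normalized to $1$, the matrix is equivariant. The new coordinates are therefore $t^{-w_j}x'_j$, where
\[ x'_j=x_j+\sum_i\gamma_{ji}x_i,\qquad\gamma_{ji}\in K,\qquad\nu(\gamma_{ji})>w_j-w_i. \]
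Since $\nu(f)=n$, the bound \eqref{eq.weights} gives $\gamma_{ji}\in R$, and $\gamma_{ji}\in fR$ when $w_i\le w_j$. So the $x'_j$ span the same $R$-module as the $x_j$ and have the same leading forms, and those of highest weight are unchanged modulo $f$. Replace $x_j$ by $x'_j$. These sections now identify $X_K$ with $Y_K$, and $X^\sharp$ with $\Sigma_{R'}$.

\smallskip
\emph{Step 3.} We extend this identification to $X\cong Y_R$. In Types II, III, V the basis $x_j$ of $V$ embeds $X$, since it embeds the special fiber. Then $X$ and $Y_R$ are the closure of the same subscheme of $\PP^6_K$.

In Type I, consider $s=l_ic_i/f$, which does not depend on $i$. It is regular along $\wt F_j$, as we see by taking $i\ne j$. So $s$ is a section of $H=2N+E$, and it is a nonzero constant on $E$. The functions $l_il_j/s$ are therefore regular at $P$.

In Type IV, consider $s=A_0A_1A_2=B_0B_1B_2/f^2$. The second expression shows that $s$ vanishes on $\wt F$. So it is a section of $H=3N-\wt F$, again a nonzero constant on $E$. By \eqref{eq.div}, $A_iB_jB_k/f$ is a section of $H-E$. The functions $A_iB_jB_k/(fs)$ are therefore regular at $P$.

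These functions are the generators $l_il_j$, respectively $a_ib_jb_k$, of $\Lambda[U]$. We obtain a birational local homomorphism $\cO_{Y_R,P}\to\cO_{X,P}$, which by Step 1 is an isomorphism on associated graded rings. It is then faithfully flat, hence an isomorphism. Every component of either special fiber passes through $P$, so Proposition \ref{prop.ample} gives $X\cong Y_R$. This isomorphism carries $X^\sharp$ to $Y_R^\sharp$, which proves the second assertion.
\end{proof}

\section{Construction}
\label{sec.construction}
Let $\cX\to\cS$ be a smooth DP6 bundle on which the stabilizers over $D_i$ act with Type $i$. A \emph{model} of $\cX$ is a basic bundle $X\to S$, identified with $\cX$ over $S\setminus D$, whose components over $D$ are given \'etale locally by the distinguished valuations.

Two models are isomorphic in codimension $1$. By Proposition \ref{prop.ample}, a model is therefore unique up to unique isomorphism. By Proposition \ref{prop.rigid}, \'etale locally on $S$ we have $\cX\cong[\Sigma_{R'}/\mu_n]$, and then $Y_R$ is a model by Proposition \ref{prop.models}. Uniqueness provides descent data for these local models. The data are effective, because they preserve the ample class of Proposition \ref{prop.ample}. Hence $\cX$ has a model.

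\begin{theo}
\label{thm.equiv}
Let $S$ be a quasi-compact separated regular scheme with $6$ invertible, and let $D_1,\dots,D_5$ be disjoint regular divisors. Taking the model is an equivalence between the groupoids of
\begin{itemize}
\item smooth DP6 bundles over
\[ \cS=\sqrt{(S,D_1\cup D_2\cup D_3)}\times_S\sqrt[3]{(S,D_4)}\times_S\sqrt[6]{(S,D_5)} \]
whose geometric fibers over $D_i$ carry an action of Type $i$, and
\item basic bundles over $S$, that is, bundles with fibers of Type $i$ over $D_i$ whose total space is regular apart from the Veronese cone points over $D_1$ and the $S_{2,2}$ cone points over $D_4$.
\end{itemize}
\end{theo}

\begin{proof}
Over the local ring at a generic point of $D$, the functor $X\mapsto X^\sharp$ is an inverse. Indeed, we must show that $X^\sharp$ is smooth of the correct type, and that the two birational maps comparing the composites with the identity are isomorphisms. These assertions can be checked after a faithfully flat extension of the ring. So they follow from Propositions \ref{prop.basechange} and \ref{prop.normal}.

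In general, let $X$ be basic. Glue its restriction to $S\setminus D$ with the bundles $X^\sharp$, spread out near the generic points of $D$. By Proposition \ref{prop.purity}, the result extends uniquely and functorially to a smooth DP6 bundle over $\cS$. The action of the stabilizers on the hexagon is locally constant, so it has Type $i$ over all of $D_i$. The model of this bundle agrees with $X$ in codimension $1$, hence everywhere by Proposition \ref{prop.ample}. If $X$ is the model of $\cX$, then this bundle agrees with $\cX$ over all points of codimension at most $1$, hence everywhere by Proposition \ref{prop.purity}.
\end{proof}

\begin{rema}
The divisors that survive the modifications of \cite[\S4]{KT} have weights $(1,1,1)$ in Type I, $(1,1)$ in Types II and III, $(1,1,2)$ and $(2,2,1)$ in Type IV, and $(1,1,5)$ in Type V. These are the distinguished valuations. By uniqueness of models, the correspondence of Theorem \ref{thm.equiv} is the one constructed there.
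\end{rema}

Two rigidified bundles are \emph{equivalent} if their generic fibers are isomorphic as rigidified surfaces.

\begin{theo}
\label{thm.blunk}
With $S$ and $D_1,\dots,D_5$ as above, let $S_L$ and $S_M$ be the normalizations of $S$ in \'etale algebras $L/K$ and $M/K$ of degrees $2$ and $3$. Assume that both are finite and flat over $S$, that $S_L$ ramifies exactly over $D_1\cup D_3\cup D_5$, and that $S_M$ ramifies simply over $D_2\cup D_3$, totally over $D_4\cup D_5$, and nowhere else. Let $D_{L,i}$ and $D_{M,i}$ be the reduced preimages of $D_i$. For $i=2,3$, let $D_{M_u,i}\subset D_{M,i}$ be the part along which $S_M$ is unramified. Then the Blunk classes give a bijection between
\begin{itemize}
\item equivalence classes of basic bundles rigidified by $L$ and $M$, and
\item admissible pairs
\begin{align*}
\eta&\in\Br\bigl(S_L\setminus(D_{L,4}\cup D_{L,5})\bigr)[3],\\
\zeta&\in\Br\bigl(S_M\setminus(D_{M,1}\cup D_{M_u,2}\cup D_{M_u,3}\cup D_{M,5})\bigr)[2].
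\end{align*}
\end{itemize}
\end{theo}

We use the standard properties of residues, for a prime $\ell$ invertible on the base; see \cite{CTS}. For a regular divisor $\Delta$ in a regular scheme or Deligne--Mumford stack $B$, absolute purity \cite{fujiwara}, which is an \'etale local statement, gives an exact sequence
\[ H^2(B,\mu_\ell)\to H^2(B\setminus\Delta,\mu_\ell)\to H^1(\Delta,\Z/\ell). \]
Pullback multiplies the residue by the ramification index, and residues commute with corestriction. On a regular noetherian scheme, a generic $\ell$-torsion Brauer class extends, uniquely, if its residues in codimension $1$ vanish.

\begin{proof}
By Abhyankar's lemma, the covers $S_L$ and $S_M$ are \'etale locally disjoint unions of covers $t^m=f$. So they are regular, and the normalizations $\cS_L$, $\cS_M$ of $\cS$ in $L$, $M$ are finite \'etale over $\cS$. The map $\cS_L\to S_L$ has ramification index $3$ along $D_{L,4}\cup D_{L,5}$. The map $\cS_M\to S_M$ has index $2$ along the four divisors removed from $S_M$.

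Given $(\eta,\zeta)$, lift the classes to coefficients in $\mu_3$ and $\mu_2$. Their pullbacks have zero residues, so they extend over $\cS_L$ and $\cS_M$. Proposition \ref{prop.blunk} gives a smooth rigidified bundle over $\cS$ with these classes. The prescribed ramification says precisely that the stabilizers over $D_i$ act with Type $i$. The model of this bundle is the required basic bundle.

By Proposition \ref{prop.blunk}, the Blunk classes of a rigidified basic bundle $X$ are admissible and determine its equivalence class. It remains to bound their ramification. Both classes vanish after extension to the function field of $X$, since $X_L$ maps to the Brauer--Severi surface and $X_M$ to the conic. Over a codimension $1$ point outside $D_1\cup D_4$, the fiber of $X$ is geometrically integral. Its generic point gives an extension of discrete valuation rings of ramification index $1$, in which the smaller residue field is algebraically closed in the larger. Such an extension is injective on residues, so $\eta$ and $\zeta$ are unramified there.

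Over $D_1$ the cover $S_L$ is totally ramified. So the residue of $\eta$ equals that of its corestriction, which is zero. The same argument applies to $\zeta$ over $D_4$. Hence $\eta$ extends to $S_L\setminus D_{L,4}$, and $\zeta$ extends to $S_M\setminus D_{M,1}$.
\end{proof}

\begin{rema}
The proof of Theorem \ref{thm.blunk} uses only the existence of models. It does not depend on Proposition \ref{prop.normal} or Theorem \ref{thm.equiv}.
\end{rema}

\begin{thebibliography}{99}

\bibitem{AHTV}
N. Addington, B. Hassett, Yu. Tschinkel, and A. V\'arilly-Alvarado.
Cubic fourfolds fibered in sextic del Pezzo surfaces.
arXiv:1606.05321.

\bibitem{AM}
B. Antieau and L. Meier.
The Brauer group of the moduli stack of elliptic curves.
\emph{Algebra Number Theory} 14 (2020); arXiv:1608.00851.

\bibitem{blunk}
M. Blunk.
Del Pezzo surfaces of degree 6 over an arbitrary field.
\emph{J. Algebra} 323 (2010), 42--58.

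\bibitem{CTKM}
J.-L. Colliot-Th\'el\`ene, N. Karpenko, and A. Merkurjev.
Rational surfaces and the canonical dimension of the group $\mathrm{PGL}_6$.
\emph{Algebra i Analiz} 19 (2007), no.\ 5, 159--178.

\bibitem{CTS}
J.-L. Colliot-Th\'el\`ene and A. Skorobogatov.
\emph{The Brauer--Grothendieck group}.
Springer, 2021.

\bibitem{DS}
A. Duncan and P. Singh.
Classifying torsors of tori with Brauer groups.
arXiv:2505.10386.

\bibitem{edixhoven}
B. Edixhoven.
N\'eron models and tame ramification.
\emph{Compositio Math.} 81 (1992), 291--306.

\bibitem{fujiwara}
K. Fujiwara.
A proof of the absolute purity conjecture (after Gabber).
\emph{Adv. Stud. Pure Math.} 36 (2002), 153--183.

\bibitem{fukuoka}
T. Fukuoka.
Relative linear extensions of sextic del Pezzo fibrations over curves.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 21 (2020), 1371--1409.

\bibitem{EGA}
A. Grothendieck.
\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie.
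\emph{Publ. Math. IH\'ES} 11 (1961).

\bibitem{hartmann}
A. Hartmann.
On rational points of varieties over local fields having a model with tame quotient singularities.
arXiv:1212.5039.

\bibitem{itoreid}
Y. Ito and M. Reid.
The McKay correspondence for finite subgroups of $\mathrm{SL}(3,\mathbb C)$.
arXiv:alg-geom/9411010.

\bibitem{kollar}
J. Koll\'ar.
Polynomials with integral coefficients, equivalent to a given polynomial.
\emph{Electron. Res. Announc. Amer. Math. Soc.} 3 (1997), 17--27.

\bibitem{KTsurf}
A. Kresch and Yu. Tschinkel.
Models of Brauer--Severi surface bundles.
\emph{Mosc. Math. J.} 19 (2019), 549--595.

\bibitem{KT}
A. Kresch and Yu. Tschinkel.
Fibrations in sextic del Pezzo surfaces with mild singularities.
\emph{Rend. Sem. Mat. Univ. Padova} 148 (2022), 65--82.
Cited with the numbering of arXiv:1906.04671.

\bibitem{kuznetsov}
A. Kuznetsov.
Derived categories of families of sextic del Pezzo surfaces.
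arXiv:1708.00522.

\bibitem{MM}
T. Matsusaka and D. Mumford.
Two fundamental theorems on deformations of polarized varieties.
\emph{Amer. J. Math.} 86 (1964), 668--684.

\end{thebibliography}
\end{document}
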